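# A short proof of the free boundary min-max theorem for geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhou proved that sweepouts by curves with ends on a closed submanifold can be tightened so that every slice of almost maximal energy is close to a free boundary geodesic. We give a short proof. We inscribe in each slice a geodesic polygon with $k$ edges, and in that polygon one with $k+1$ edges. A limit of almost maximal slices is a polygon for both subdivisions, so it has no corners. The proof needs no convexity estimate, reparametrization or flow.

## 1. The theorem

Let $M$ be a complete Riemannian manifold with distance $d$, isometrically embedded in some $\mathbb R^D$. Let $N\subset M$ be a closed submanifold, that is, compact and without boundary. Put $I=[0,1]$ and

$$X=\{u\in W^{1,2}(I,M): u(0),u(1)\in N\},\qquad E(u)=\int|u'|^2,\qquad L(u)=\int|u'|.$$

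The space $X$ carries the $W^{1,2}$ topology. A *sweepout* is a continuous path $\sigma:[0,1]\to X$ such that $\sigma(0)$ and $\sigma(1)$ are constant curves. The *width* of a homotopy class $[\sigma_0]$ of sweepouts is

$$W=\inf_{\sigma\in[\sigma_0]}\ \max_{t}E(\sigma(t)).$$

Geodesics always have constant speed. Let $G_W$ be the set of geodesics in $X$ that have energy $W$ and are orthogonal to $N$ at both ends. If $W>0$, they are nonconstant and hence immersed. We write

$$\|u\|_{1,\infty}=\sup|u|+\operatorname{ess\,sup}|u'|\ \ge\ \|u\|_{W^{1,2}}.$$

**Theorem.** *Suppose $W>0$. There are sweepouts $\gamma_j\in[\sigma_0]$ with piecewise geodesic slices such that $\max_tE(\gamma_j(t))\to W$ and the following holds. For every $\varepsilon>0$ there is $\delta>0$ such that*

$$j>1/\delta\ \text{ and }\ E(\gamma_j(t))>W-\delta\quad\Longrightarrow\quad \|\gamma_j(t)-g\|_{1,\infty}<\varepsilon\ \text{ for some } g\in G_W. \tag{$*$}$$

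*In particular, there is a nonconstant free boundary geodesic of energy $W$.*

This contains both main results of Zhou [Z, Theorems 1.4 and 1.6], where closeness is measured in $W^{1,2}$.

## 2. Earlier proofs, and what is new

The min-max method for geodesics is due to Birkhoff [B]. Existence theorems for geodesics orthogonal to a submanifold go back to Lusternik–Schnirelmann, Bos, Riede and Gluck–Ziller; see the introduction of [Li]. Colding and Minicozzi [CM] proved the statement "almost maximal implies almost critical" for closed curves, and Zhou [Z] proved it for free boundaries.

I know of the following approaches to statements of this kind.

* **Quantitative curve shortening** [CM, Z]. Zhou's shortening map has four stages, two of which are reparametrizations. His proof bounds the $W^{1,2}$ displacement of a curve by its loss of length. It uses Wirtinger inequalities, a second fundamental form estimate, two convexity inequalities, a reparametrization estimate, two continuity lemmas and an inductively built homotopy.
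* **Geometric flows.** Lin and Wang [LW] treat closed curves by the harmonic map heat flow, which requires parabolic theory with $W^{1,2}$ initial data. Li [Li] simplifies the free boundary existence theory by a chord shortening flow, for $M=\mathbb R^n$.
* **General critical point theory.** One can use the gradient flow on the Hilbert manifold $X$, together with the Palais–Smale condition [G] and the regularity of critical points. One can also retract to a finite-dimensional manifold of broken geodesics, as in [M, §16]. That route needs the equivalent of Steps 1 and 2 below, then the identification of the critical points and a gradient flow, and then a limit argument.

**What is new** is the proof. The whole tightening is the formula

$$\gamma_j=S_{k+1}S_k\,\sigma_j,$$

where $(\sigma_j)$ is a minimizing sequence, $S_k$ inscribes a polygon with $k$ edges, and $k$ is fixed. Two observations make this work.

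1. The map that produces polygons can also do the tightening, because the grids $\{i/k\}$ and $\{i/(k+1)\}$ share no interior point. No second deformation has to be constructed.
2. The curve *between* the two applications lies in a compact set of polygons. We can therefore pass to the limit first, and then use the equality case of Cauchy–Schwarz in place of all the quantitative estimates.

The same argument gives the stronger norm in $(*)$, does not use Zhou's homogeneous regularity assumption, and allows nonsmooth $N$ (Section 4).

The ingredients are classical. Two staggered geodesic replacements are Birkhoff's idea. Replacing the end arcs by shortest segments to $N$ is as in [Z]. Fixed partitions and compactness are used to produce closed geodesics in [K, Appendix] and [PS].

## 3. The proof

Put $C=W+1$ and $Y=\{u\in X:E(u)\le C\}$. Curves in $Y$ have length at most $\sqrt C$. They therefore lie in the set $K=\{p\in M:d(p,N)\le\sqrt C\}$, which is compact because $M$ is complete.

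We use two textbook facts.

**(A) Short geodesics** (normal and tubular neighbourhoods; see [L1, Chapters 5 and 6]). There is $r>0$ with the following properties.

* Points $p,q\in K$ with $d(p,q)\le r$ are joined by a unique shortest constant-speed curve, and it is a geodesic.
* A point $p\in K$ with $d(p,N)\le r$ is joined to $N$ by a unique shortest constant-speed curve, and it is a geodesic orthogonal to $N$.
* Parametrized on a fixed interval, these geodesics depend continuously in $C^1$ on $(p,q)$ and on $p$, respectively.

(They are the curves $x\mapsto\exp(x\xi)$, where $\xi$ is found by inverting the exponential map, or the normal exponential map of $N$, near the zero section.)

**(B) Retractions** [L2, Theorem 6.24 and Proposition 6.25]. There are smooth retractions $\pi_M$ onto $M$ and $\pi_N$ onto $N$, defined on open neighbourhoods of $M$ and $N$ in $\mathbb R^D$.

### Step 1. Inscribed polygons

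Let $k\ge\max(2,C/r^2)$ be an integer, and divide $I$ into $k$ equal intervals. For $u\in Y$ and each of these intervals $J$, Cauchy–Schwarz gives

$$k\,L(u|_J)^2\le E(u|_J),\qquad\text{so}\qquad L(u|_J)\le\sqrt{C/k}\le r .$$

Define $S_ku$ as follows. Keep the *vertices* $u(1/k),\dots,u((k-1)/k)$. On each inner interval, take the shortest geodesic between its two vertices. On each of the two end intervals, take the shortest geodesic between its one vertex and $N$. Then $S_ku\in X$ is orthogonal to $N$ at both ends, and $S_k$ fixes constant curves. It has three further properties.

**(a)** *$E(S_ku)\le E(u)$, with equality only if $S_ku=u$. In particular $S_k(Y)\subset Y$.*

On each interval $J$,

$$E(S_ku|_J)=k\,L(S_ku|_J)^2\le k\,L(u|_J)^2\le E(u|_J).$$

Equality forces $u|_J$ to be shortest and of constant speed. By uniqueness in (A), it then equals $S_ku|_J$.

**(b)** *$S_k$ is continuous from $Y$ to $(S_k(Y),\|\cdot\|_{1,\infty})$, and the latter space is compact.*

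The vertices depend continuously on $u$. By (A), the polygon depends continuously on its vertices in the norm $\|\cdot\|_{1,\infty}$. The lists of vertices that occur form the compact set of all $(p_1,\dots,p_{k-1})\in K^{k-1}$ with

$$d(N,p_1)^2+d(p_1,p_2)^2+\dots+d(p_{k-1},N)^2\le C/k.$$

**(c)** *$\sup|S_ku-u|\le2\sqrt{C/k}$.*

On each $J$, the two arcs share a vertex and have length at most $\sqrt{C/k}$.

### Step 2. For large $k$, the map $S_k$ preserves homotopy classes

For $u\in Y$ and $s\in[0,1]$, we interpolate linearly, move the ends back to $N$, and project to $M$:

$$w=(1-s)u+sS_ku,\qquad e_i=\pi_N(w(i))-w(i)\quad(i=0,1),$$

$$(H_su)(x)=\pi_M\big(w(x)+(1-x)e_0+xe_1\big).$$

By (c), $\sup|w-u|\to0$ as $k\to\infty$, uniformly in $(s,u)$. Since $u(0)$ and $u(1)$ lie in the compact set $N$, the vectors $e_i$ are defined for large $k$ and also tend to $0$ uniformly. Since $u(I)$ lies in the compact set $K$, there is $k_0$ such that $H$ is defined on all of $[0,1]\times Y$ for every $k\ge k_0$.

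The ends of $H_su$ are $\pi_N(w(0))$ and $\pi_N(w(1))$, so $H_su\in X$. Also $H_0u=u$, $H_1u=S_ku$, and every $H_s$ fixes constant curves.

The map $H:[0,1]\times Y\to X$ is continuous. Indeed, by (b) and the embedding $W^{1,2}\subset C^0$, the curve $f$ to which $\pi_M$ is applied depends continuously on $(s,u)$ in $W^{1,2}$. In the formula $(\pi_M\circ f)'=D\pi_M(f)\,f'$, the first factor then varies continuously in $C^0$ and the second in $L^2$.

Thus, for $k\ge k_0$, every sweepout $\sigma$ with slices in $Y$ is homotopic to $S_k\sigma$ through the sweepouts $H_s\sigma$.

### Step 3. Two grids leave no corner

Fix $k\ge k_0$. Choose $\sigma_j\in[\sigma_0]$ with $\max_tE(\sigma_j(t))\le W+1/j$, and set

$$\gamma_j=S_{k+1}S_k\,\sigma_j .$$

By Step 2, applied twice, $\gamma_j\in[\sigma_0]$. Together with (a) this gives

$$W\le\max_tE(\gamma_j(t))\le W+1/j. \tag{1}$$

Suppose $(*)$ fails for some $\varepsilon$. Then there are $j_n>n$ and $t_n$ such that $E(\gamma_{j_n}(t_n))>W-1/n$, but no element of $G_W$ is within $\varepsilon$ of $\gamma_{j_n}(t_n)$. Put $v_n=S_k\sigma_{j_n}(t_n)$, so that $\gamma_{j_n}(t_n)=S_{k+1}v_n$. By (a),

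$$W-1/n<E(S_{k+1}v_n)\le E(v_n)\le W+1/n .$$

By (b), along a subsequence $v_n\to v\in S_k(Y)$ and $S_{k+1}v_n\to S_{k+1}v$, both in $\|\cdot\|_{1,\infty}$. Hence $E(S_{k+1}v)=E(v)=W$, and (a) gives

$$v=S_{k+1}v .$$

Since $v\in S_k(Y)$, the curve $v$ is smooth and satisfies the geodesic equation except possibly at the points $i/k$ with $0<i<k$. Since $v=S_{k+1}v$, the same holds except possibly at the points $i/(k+1)$ with $0<i<k+1$. These two sets are disjoint, because $k$ and $k+1$ are coprime. So $v$ is a geodesic on all of $I$.

Like every curve in $S_k(Y)$, it is orthogonal to $N$ at both ends. Thus $v\in G_W$, and $\gamma_{j_n}(t_n)\to v$ along the subsequence. This contradiction proves $(*)$.

Finally, by (1) every $\gamma_j$ has a slice of energy at least $W$. So $(*)$ shows that $G_W\neq\emptyset$. $\qquad\blacksquare$

## 4. Complements

The proof of the Theorem is complete. The following additions are not needed for it.

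### 4.1. Other parameter spaces

The parameter $t$ played no role. The same proof applies to families $\sigma:Z\to X$, where $Z$ is any compact space and a given subset of $Z$ is sent to constant curves. Our homotopies do not move constant curves, so one may also require homotopies to be fixed on that subset.

### 4.2. Nonsmooth constraints

Let $N\subset M$ be any compact set such that each point $p$ in some neighbourhood of $N$ has a unique nearest point $\rho(p)\in N$. Examples are the compact sets of positive reach in $\mathbb R^n$, which may have boundary and corners. Call a geodesic *orthogonal to $N$* at an end if some nontrivial parameter interval at that end gives a shortest path to $N$. Then the Theorem holds as stated.

Indeed, $\rho$ is continuous: if $p_n\to p$, every limit point of $\rho(p_n)$ is a nearest point to $p$. So the statements about $N$ in (A) follow from those about pairs of points, applied to $(p,\rho(p))$. Step 2 uses only the continuity of $\pi_N$, so we may take $\pi_N=\rho\circ\pi_M$. Nothing else changes.

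### 4.3. Constant-speed slices

Zhou remarks that his slices also satisfy $E=L^2$ [Z, Remark 1.7]. This too can be arranged.

**Proposition.** *If the norm in $(*)$ is replaced by the $W^{1,2}$ norm, all slices in the Theorem can be taken to have constant speed.*

*Proof.* Put $m=k+1$ and $P=S_m(Y)$. Let $u\in P$ have edge lengths $\ell_1,\dots,\ell_m$ and total length $\ell>0$. For $s\in[0,1]$, let $R_su$ traverse the $i$-th edge at constant speed in time

$$\tau_i=(1-s)/m+s\ell_i/\ell .$$

For constant $u$ put $R_su=u$. Then $R_0u=u$, and $R_1u$ has constant speed.

The $i$-th edge of $R_su$ has energy $0$ if $\ell_i=0$. Otherwise, by convexity of $1/\tau$, its energy is

$$\ell_i^2/\tau_i\le(1-s)\,m\ell_i^2+s\,\ell\,\ell_i .$$

This bound shows that $E(R_su)$ is continuous in $(s,u)$, even where some $\ell_i$ vanish. Summing it gives $E(R_su)\le(1-s)E(u)+s\ell^2\le E(u)$.

Next, $R_su$ is continuous in $(s,u)$ in the uniform norm. At a constant $u$ this holds because $R_s$ preserves images. For nonconstant $u$ we have $u=(R_su)\circ\varphi$, where

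$$\varphi(x)=(1-s)x+s\,L(u|_{[0,x]})/\ell .$$

The map $\varphi:I\to I$ is onto and depends continuously on $(s,u)$ in the uniform norm. For a second pair $(\tilde s,\tilde u)$, evaluating at $\varphi(x)$ and using Cauchy–Schwarz gives

$$\sup|R_{\tilde s}\tilde u-R_su|\le\sup|\tilde u-u|+\big(C\sup|\tilde\varphi-\varphi|\big)^{1/2}.$$

Uniform convergence together with convergence of energies implies $W^{1,2}$ convergence, since the derivatives converge weakly in $L^2$ and their norms converge. So $R:[0,1]\times P\to X$ is continuous. Hence $R_1\gamma_j$ lies in $[\sigma_0]$ and satisfies (1).

Suppose $j_n>n$ and $E(R_1\gamma_{j_n}(t_n))>W-1/n$. Then also $E(\gamma_{j_n}(t_n))>W-1/n$. By the argument of Step 3, a subsequence of $\gamma_{j_n}(t_n)$ converges to some $v\in G_W\cap P$. Along it, $R_1\gamma_{j_n}(t_n)\to R_1v=v$ in $W^{1,2}$. This proves the $W^{1,2}$ form of $(*)$ for the sweepouts $R_1\gamma_j$. $\qquad\blacksquare$
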